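\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{leftmargin=1cm,label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\sd}{\mathsf d}
\newcommand{\dGH}{d_{\rm GH}}
\newcommand{\dGHP}{d_{\rm GHP}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The trace of the Aldous diffusion]{The trace of the Aldous diffusion:\\ rigidity and an exact inverse modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forman, Pal, Rizzolo and Winkel obtained the Aldous diffusion as the limit, at each fixed time, of a projective system of $k$-tree evolutions. We show that this limit exists at all times simultaneously, and we study the curve that it traces in Gromov--Hausdorff space. The curve never meets itself. Its inverse modulus of continuity is exactly $(\kappa h/(2\log(1/h)))^{1/4}$, where $\kappa$ is a deterministic small-ball constant of the Brownian snake. It multiplies the Hausdorff dimension of every set of times by four, and it has an explicit quartic variation. The proofs rest on a quantitative rigidity theorem: every near-isometry of the Brownian tree is close to the identity.
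\end{abstract}

\maketitle

\section{Introduction}

In one step of the Aldous chain \cite{A00}, a uniformly chosen leaf of a rooted binary tree with $n$ leaves is detached and grafted onto a uniformly chosen edge. Aldous conjectured in 1999 that on the time scale $n^2$ this chain approaches a diffusion on continuum trees, stationary under the law of the Brownian continuum random tree (BCRT).

Forman, Pal, Rizzolo and Winkel \cite{FPRW18} built such a process out of \emph{$k$-trees}. A $k$-tree is a binary tree shape with $k$ labeled leaves, a mass on each leaf edge and an interval partition on each internal edge. These masses and intervals are its \emph{blocks}. A map $S_k$ turns a $k$-tree into a rooted, weighted real tree, in which blocks become atoms and the diversities of the partitions become edge lengths. The main result of that paper, \cite[Theorem 1]{FPRW18}, provides Markovian $k$-tree evolutions $(\overline\cT{}^t_k,t\ge0)$, $k\ge2$, that are consistent, jointly stationary, and have Aldous's Wright--Fisher diffusions as their mass splits. For each fixed $t$, the limit
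\begin{equation}\label{eq:limit}
 \cT_t=\lim_{k\to\infty}S_k\big(\overline\cT{}^t_k\big)
\end{equation}
exists almost surely and is a BCRT. When there is no limit, $\cT_t$ is declared to be a point. The process $(\cT_t,t\ge0)$ is the \emph{Aldous diffusion}. The later memoir \cite{FPRW23} shows that it is Markovian and has a continuous modification.

We strengthen this theorem in two ways. First, \eqref{eq:limit} holds locally uniformly in $t$, so that no modification is needed. Second, $t\mapsto\cT_t$ is an embedding on compact intervals, and we find the exact modulus of its inverse. Continuity is proved by exhibiting one good correspondence between two trees. A statement about the inverse has to exclude all correspondences, at all pairs of times.

Given a BCRT $\cT$, take a Gaussian white noise whose intensity is the length measure. Let $W(x,y)$ be its value on the segment $[x,y]$, and let $\|W\|=\sup_{x,y}|W(x,y)|$. We will show that there is a constant $\kappa\in(0,\infty)$ such that
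\[
 -a^4\log\bP\big(\|W\|\le a\,\big|\,\cT\big)\longrightarrow\kappa\quad\text{in probability as }a\downarrow0.
\]
Set
\[
 \omega(h)=\left(\frac{\kappa h}{2\log(1/h)}\right)^{1/4}\qquad\text{and}\qquad V(\cT)=\tfrac12\,\bE\big[\|W\|^4\,\big|\,\cT\big].
\]
Throughout, $\sd$ is either the rooted Gromov--Hausdorff--Prokhorov distance $\dGHP$ or the Gromov--Hausdorff distance $\dGH$, which ignores roots and measures. We write $\dim$ for Hausdorff dimension.

\begin{theorem}\label{thm:main}
For the process defined by \eqref{eq:limit}, assertions {\rm(i)--(v)} hold almost surely, and {\rm(vi)} holds in $L^2$.
\begin{enumerate}
\item The limit \eqref{eq:limit} exists for every $t\ge0$ and is continuous in $t$. For every $b>0$,
\[ \sup_{t\le b}\sd\big(S_k(\overline\cT{}^t_k),\cT_t\big)=k^{-1/2+o(1)}. \]
\item The metric spaces $\cT_t$, $t\ge0$, are pairwise non-isometric, and none of them has an isometry other than the identity.
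\item For every compact interval $I\subset[0,\infty)$ of positive length,
\[ \lim_{h\downarrow0}\ \inf_{s,t\in I,\ 0<t-s\le h}\ \frac{\sd(\cT_s,\cT_t)}{\omega(t-s)}=1. \]
\item For every $\alpha>1$,
\[ \dim\Big\{t\ge0\colon\liminf_{h\downarrow0}\sd(\cT_t,\cT_{t+h})/\omega(h)\le\alpha\Big\}=1-\alpha^{-4}. \]
\item For every $E\subset[0,\infty)$, we have $\dim\{\cT_t\colon t\in E\}=4\dim E$ in the metric $\sd$.
\item For every $b>0$, as $h\downarrow0$,
\[ \sum_{0\le j<b/h}\sd\big(\cT_{jh},\cT_{(j+1)h}\big)^4\longrightarrow\int_0^bV(\cT_t)\,dt. \]
\end{enumerate}
\end{theorem}

Assertions (ii)--(vi) are proved in Section \ref{sec:paths} for the continuous modification. Section \ref{sec:uniform} proves (i) and thereby identifies that modification with \eqref{eq:limit}. The constant $\kappa$ is given by the variational formula \eqref{eq:kappa}. We do not evaluate it, and we do not determine the exact Hausdorff gauge of the trace.

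\subsection{Related work}

The closest work is \cite{FPRW23}, whose continuity estimates give H\"older exponents below $1/4$. Such estimates yield the inequality ``$\le$'' in (v). We know of no published lower bound on the increments that holds at all times.

L\"ohr, Mytnik and Winter \cite{LMW} constructed a Feller version of the process on algebraic measure trees, which carry no metric. They observed that the quadratic variation of distances in the chain lives on the wrong time scale. In \cite[Section 1.1]{FPRW18} this is attributed to the description of distances by local times. Assertion (vi) shows that the fourth variation is the one that matches the time scale. More recently, F\'eray and Teyssier \cite{FT} found the order of the mixing time of the chain, and Curien and Marzouk \cite{CM} introduced a different diffusion on Brownian trees.

The Brownian models for (iii), (iv) and (v) are theorems of Cs\"org\H{o} and R\'ev\'esz \cite{CR}, Orey and Taylor \cite{OT}, and Kaufman \cite{K}. Our description of the transition kernel uses a commutation relation of the kind studied by Fulman \cite{F} and, for cladograms, by F\'eray and Rivera-Lopez \cite{FR}. It has the form that Ethier and Griffiths \cite{EG} found for Fleming--Viot processes, and we use it only as a tool. The idea that near-isometries preserve prominent local maxima comes from the stability of persistence diagrams \cite{CEH}.

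\subsection{Structure of the paper}

Section \ref{sec:prelim} collects facts about the BCRT and the transition kernel. In Section \ref{sec:statements} we state the three results behind Theorem \ref{thm:main}. The two that concern a single tree are proved in Section \ref{sec:fixed}, and the one that concerns an increment in Section \ref{sec:incr}. Sections \ref{sec:paths} and \ref{sec:uniform} deduce Theorem \ref{thm:main}. The kernel is derived in Appendix \ref{app}.

\section{Preliminaries on the BCRT and the transition kernel}\label{sec:prelim}

In a real tree with metric $d$ and root $\rho$, write $|x|=d(\rho,x)$, and let $x\wedge y$ be the highest common ancestor of $x$ and $y$. The distortion ${\rm dis}(\cC)$ of a correspondence $\cC$ is the supremum of $|d(x,y)-d'(x',y')|$ over $(x,x'),(y,y')\in\cC$. If $(x,x')\in\cC$, we call $x$ and $x'$ \emph{partners}. We have $\dGH=\frac12\inf_\cC{\rm dis}(\cC)$. The distance $\dGHP$ is the infimum, over isometric embeddings into a common space, of the maximum of the Hausdorff distance, the Prokhorov distance and the distance between the roots. If $\cC$ is closed and pairs the roots, and $\nu$ is a coupling of the two measures, then \cite{M}
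\begin{equation}\label{eq:GHP}
 \dGH\le\dGHP\le\max\big\{\tfrac12{\rm dis}(\cC),\,1-\nu(\cC)\big\}.
\end{equation}

Events indexed by $n\to\infty$ hold \emph{with overwhelming probability} (w.o.p.) if they fail with probability $O(n^{-r})$ for every $r$. For a parameter tending to zero, its reciprocal plays the role of $n$. Polynomially many such events, with uniform bounds, hold simultaneously w.o.p. By Markov's inequality, the conditional probability of failure given any $\sigma$-algebra is w.o.p.\ at most $n^{-r}$. In exponents, $\eps>0$ is arbitrarily small and may change by a fixed factor from line to line.

Let $f$ be $2\sqrt2$ times a standard Brownian excursion. The BCRT $\cT$ is the quotient of $[0,1]$ under the pseudometric $f(s)+f(t)-2\min_{[s,t]}f$. With $p$ the quotient map, its root is $p(0)$ and its measure $\mu$ is the image of Lebesgue measure. This is $\sqrt2$ times Aldous's tree. It is the normalization in which lengths equal the diversities of \cite{FPRW18}, and in which graph distances in binary trees with $n$ leaves are divided by $\sqrt n$. Let $\cR_n$ be the subtree spanned by the root and the first $n$ of a sequence of independent $\mu$-samples.

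\begin{proposition}[Aldous \cite{A93,A94}]\label{prop:CRT}\
\begin{enumerate}
\item {\rm(Line-breaking.)} The length of $\cR_n$ is $2\sqrt{\Gamma_n}$, where $(\Gamma_n)$ are the points of a unit-rate Poisson process. Each new branch is attached at an independent, uniform point of the current tree.
\item The shape of $\cR_n$ is uniform. Independently, its $2n-1$ edge lengths are distributed as $2\sqrt{\Gamma_n}E_e/\sum_{e'}E_{e'}$, where the $E_e$ are standard exponential, independent of each other and of $\Gamma_n$. Given the unordered tree $\cT$ and the samples, the planar order that $f$ induces on $\cR_n$ is uniform.
\item Cutting $\cT$ at the branch points of $\cR_n$ gives $2n-1$ pieces with ${\rm Dirichlet}(\frac12,\dots,\frac12)$ masses. After rescaling to unit mass, they are independent BCRTs, independent of the masses.
\end{enumerate}
\end{proposition}

The H\"older constants of $f$ of orders below $1/2$ have all moments. Hence w.o.p.
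\begin{equation}\label{eq:holder}
 d(p(s),p(t))\le n^\eps|s-t|^{1/2-\eps}\qquad\text{for all }s,t\in[0,1].
\end{equation}
Let $U_1<\dots<U_n$ be uniform order statistics, with $U_0=0$ and $U_{n+1}=1$. Bernstein's inequality for exponential variables shows that w.o.p.
\begin{equation}\label{eq:order}
 \big|U_j-U_i-\tfrac{j-i}{n+1}\big|\le n^{\eps-1}\sqrt{j-i}\qquad\text{for all }i<j.
\end{equation}
In particular, $n$ sampled leaves are w.o.p.\ $n^{-1/2+\eps}$-dense in $\cT$.

On $[\theta,1-\theta]$, the standard excursion has density $2\sqrt{2\pi}\,g(x)g(y)$ on positive paths, with respect to Brownian motion started from Lebesgue measure. Here $x,y$ are the end values and $g(x)=xe^{-x^2/2\theta}/\sqrt{2\pi\theta^3}\le1/\theta$; see \cite[Chapter XII]{RY}. Thus, on the event $\{f(\theta)\le1\}$,
\begin{equation}\label{eq:dom}
 {\rm Law}\big(f|_{[\theta,1-\theta]}\big)\le C\theta^{-2}\,\mathbb W,
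\end{equation}
where $\mathbb W$ is the law of Brownian motion with variance parameter $8$, started uniformly in $[0,1]$.

We use the following scaling limit theorem of \cite{FPRW23}. Run the stationary Aldous chain on rooted trees with $n$ leaves by a Poisson clock of rate $\lambda_n=n(2n-3)$, give the edges length $n^{-1/2}$, and weight the leaves uniformly. Then its finite-dimensional distributions converge to those of $(\cT_t)$ for $\dGHP$. Only $\lambda_n\sim2n^2$ matters here. This is the speed at which mass splits are Wright--Fisher diffusions sped up by four, as in \cite[Theorem 1(iv)]{FPRW18}.

Let $(N_h,h>0)$ be the death process that starts from infinity, jumps from $n$ to $n-1$ at rate $\lambda_n$, and stops at $1$.

\begin{proposition}\label{prop:kernel}
The Aldous diffusion is Markovian, and a transition of duration $h$ from $\cT$ to $\cT'$ can be performed as follows.
\begin{enumerate}[label={\rm(\alph*)}]
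\item Sample an independent number $N_h$ of leaves from $\cT$, and record the shape that they span with the root.
\item Give this shape fresh edge lengths, as in Proposition \ref{prop:CRT}(ii).
\item Complete the result to a tree $\cT'$ by line-breaking.
\end{enumerate}
The law of $(\cT,\cT')$ has a density, bounded by $\bE[4^{N_h}]$, with respect to the law of two independent BCRTs.
\end{proposition}

The hitting time of $n$ by $N$ is a sum of independent exponential variables. It has mean $1/(2n)+O(n^{-2})$ and centered $L^r$-norms $O(n^{-3/2})$. Hence w.o.p.\ as $h\downarrow0$,
\begin{equation}\label{eq:N}
 N_h=(2h)^{-1}\big(1+O(h^{1/3})\big).
\end{equation}
Its exponential moment of order $\lambda_{n+1}/2$ is $e^{O(n)}$, so $\bP(N_h>n)\le e^{-h\lambda_{n+1}/2+O(n)}$. Therefore $\bE[4^{N_h}]$ is finite, and it decreases in $h$.

\section{Definitions and statements of main results}\label{sec:statements}

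Our first result concerns correspondences that need not respect roots or measures.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $\cT$ and $\cT'$ be independent BCRTs. The following hold w.o.p.\ as $\eta\downarrow0$.
\begin{enumerate}
\item In every correspondence of $\cT$ with itself of distortion at most $\eta$, all partners are within distance $\eta^{1/8}$ of each other.
\item No correspondence between $\cT$ and $\cT'$ has distortion at most $\eta$.
\end{enumerate}
\end{theorem}

\begin{definition}
For a compact real tree $T$, let $W$ be the centered Gaussian field on $T\times T$ with
\begin{equation}\label{eq:cov}
\begin{split}
 \bE[W(x,y)W(u,v)]&={\rm length}([x,y]\cap[u,v])\\
 &=\tfrac12\big|d(x,u)+d(y,v)-d(x,v)-d(y,u)\big|.
\end{split}
\end{equation}
Let $\|W\|$ be the supremum of $|W|$ over a countable dense set, and let $F_T(a)=\bP(\|W\|\le a)$.
\end{definition}

With $Z_x=W(\rho,x)$ we have $W(x,y)=Z_x+Z_y-2Z_{x\wedge y}$. On the BCRT, $Z$ is the tip of Le Gall's Brownian snake \cite{LG}. By Kolmogorov's criterion, the H\"older constants of $(s,t)\mapsto W(p(s),p(t))$ of orders below $1/4$ have all moments, and so does $\|W\|$. Let $\gamma\sim{\rm Gamma}(\frac12,1)$ be independent of $\cT$, and define
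\begin{equation}\label{eq:kappa}
 \kappa=\sup_{y>0}\frac2y\,\bE\big[-\log F_\cT\big((y\gamma)^{-1/4}\big)\big].
\end{equation}

\begin{theorem}[Small balls]\label{thm:small}
We have $0<\kappa<\infty$, and the following hold as $a\downarrow0$.
\begin{enumerate}
\item $-a^4\log F_\cT(a)\to\kappa$ in probability.
\item For $\kappa'<\kappa$, w.o.p.\ every compact real tree $T$ with $\dGH(\cT,T)\le a^{50}$ satisfies $F_T(a)\le\exp(-\kappa'a^{-4})$.
\end{enumerate}
\end{theorem}

The last result identifies the law of an increment, given the past up to shortly before it.

\begin{theorem}[Increments]\label{thm:incr}
Fix $\delta\in(0,\frac12)$. Starting from a BCRT, perform a sequence of transitions as in Proposition \ref{prop:kernel}, the last two of durations $h^{1-\delta}$ and $h$. Let $\cG$ be generated by everything up to and including step {\rm(b)} of the penultimate transition. Let the last transition go from $\cT$ to $\cT'$, and put $X=(h/2)^{-1/4}\sd(\cT,\cT')$. The following hold as $h\downarrow0$.
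\begin{enumerate}
\item There is $c=c(\delta)>0$ such that w.o.p., for all $a$,
\[ F_\cT(a-h^c)-h^2\le\bP(X\le a\mid\cG)\le F_\cT(a+h^c)+h^2. \]
\item $(\cT,X)$ converges in law to $(\cT,\|W\|)$, and all moments of $X$ stay bounded.
\end{enumerate}
\end{theorem}

\section{Proofs of results for a fixed time}\label{sec:fixed}

\subsection{Summits and rigidity}

\begin{definition}
For a point $z$ with $|z|>q$, the \emph{$q$-cap} of $z$ is $B_q(z)=\{y\colon|y\wedge z|\ge|z|-q\}$. Its \emph{base} is the ancestor of $z$ at distance $q$. We call $z$ a \emph{$q$-summit} if it is a highest point of $B_q(z)$.
\end{definition}

Every path into a cap passes through its base. Two $q$-summits with disjoint caps are more than $2q$ apart.

\begin{lemma}\label{lem:hills}
W.o.p.\ as $q\downarrow0$, every subinterval of $[0,1]$ of length $q^{2-\eps}$ contains $p^{-1}(B_q(z))$ for some $q$-summit $z$ of $\cT$. This preimage is an interval of length at least $q^{2+\eps}$.
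\end{lemma}

\begin{proof}
For an odd multiple $t$ of $q^2$, call $[t-q^2,t+q^2]$ a hill if $f(t)$ exceeds both end values by more than $q$. Let $t^*$ maximize $f$ on a hill and put $z=p(t^*)$. Then $p^{-1}(B_q(z))$ is the largest interval around $t^*$ on which $f\ge f(t^*)-q$. It lies inside the hill, so $z$ is a $q$-summit, and \eqref{eq:holder} bounds its length from below.

Under $\mathbb W$, the candidate intervals are hills independently, with a fixed positive probability. Each interval of length $q^{2-\eps}$ contains at least $q^{-\eps}/3$ candidates within $[q^2,1-q^2]$. Apply a union bound and \eqref{eq:dom} with $\theta=q^2$.
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{lem:transfer}
Let $\cC$ be a correspondence of distortion at most $\eta\le q/20$ between compact rooted real trees $T$ and $T'$, and let $w$ be a partner of the root of $T'$. Let $z$ be a $q$-summit of $T$ with $w\notin B_q(z)$, and let $z'$ be a partner of $z$. Then $T'$ has a $(q/4)$-summit $z''$ with
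\[ \big||z''|-d(w,z)\big|\le\eta\qquad\text{and}\qquad d'(z',z'')\le q/2+2\eta. \]
If two such summits $z_1,z_2$ have disjoint caps, then $d'(z_1'',z_2'')\ge q/2$.
\end{lemma}

\begin{proof}
We have $|z'|\ge d(w,z)-\eta>q/4$. Let $z''$ be a highest point of $B_{q/4}(z')$. It is a $(q/4)$-summit, since $B_{q/4}(z'')\subset B_{q/4}(z')$. Let $y$ be a partner of $z''$. The segments $[w,y]$ and $[w,z]$ share a length
\[
 \tfrac12\big(d(w,y)+d(w,z)-d(y,z)\big)\ge|z'\wedge z''|-\tfrac32\eta\ge d(w,z)-\tfrac q4-\tfrac52\eta>d(w,z)-q.
\]
So $[w,y]$ enters $B_q(z)$ and goes beyond its base, whence $y\in B_q(z)$. On this cap, $d(w,\cdot)$ differs from the height by a constant. Therefore
\[ d(w,z)-\eta\le|z'|\le|z''|\le d(w,y)+\eta\le d(w,z)+\eta. \]
It follows that $d'(z',z'')\le|z''|-|z'|+q/2\le q/2+2\eta$. Finally, $d'(z_1'',z_2'')\ge2q-\eta-2(q/2+2\eta)\ge q/2$.
\end{proof}

\begin{lemma}\label{lem:match}
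Fix $K\ge1$ and let $q=\eta^{1/6}$. Let $\cT'$ be either $\cT$ itself or an independent copy. Consider the event that there are $(q/4)$-summits $z_1,\dots,z_K$ of $\cT$ and $z_1'',\dots,z_K''$ of $\cT'$, and a number $|u|\le1/\eta$, such that
\begin{itemize}
\item any two of these $2K$ summits that lie in the same tree are at least $q/2$ apart, and
\item $\big||z_i''|-|z_i|-u\big|\le\eta$ for all $i$.
\end{itemize}
This event has probability $O(\eta^{K/10-4})$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $M=\lceil\eta^{-0.36}\rceil$ equal cells. By \eqref{eq:holder}, we may assume in both trees that $d(p(s),p(t))<q/4$ whenever $|s-t|\le4/M$. Then the height of each summit is the maximum of the excursion over a cell. These $2K$ cells are separated from each other, and from the ends of $[0,1]$, by at least two cells. At the cost of doubling the tolerance, we may take $u\in\eta\mathbb Z$.

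Fix $u$ and the $K$ pairs of cells, and use \eqref{eq:dom} with $\theta=1/M$ to pass to Brownian motion. If there are two paths, reveal one after the other. Treat the pairs in the order of their later cells. For such a later cell, condition on the past up to the start of the preceding cell, and on the increments within the later cell. The maximum over the later cell is then Gaussian with variance $8/M$, while the other maximum in the pair and all earlier pairs are known. So each pair meets its constraint with conditional probability at most $C\eta\sqrt M$. Summing over all choices gives
\[ C\eta^{-2}\cdot M^4\cdot M^{2K}\big(C\eta\sqrt M\big)^K=O(\eta^{K/10-4}).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Fix $K$, and put $q=\eta^{1/6}$ and $r=\eta^{1/7}$. We may assume \eqref{eq:holder} with $n=1/\eta$, and the conclusions of Lemma \ref{lem:hills} for $q$ and for $r$. Let $\cC$ be a correspondence of distortion at most $\eta$ from $\cT$ to itself or to the independent copy. Let $w$ be a partner of the root of the second tree, and let $(x,x')\in\cC$.

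There are two disjoint $r$-caps contained in the ball of radius $\eta^{0.14}$ around $x$. One of them, $B$, avoids $w$. Since $r^{2+\eps}\gg Kq^{2-\eps}$, it contains the disjoint caps of $q$-summits $z_1,\dots,z_K$. On $B$ we have $d(w,y)=|y|+u$ for a constant $u$ with $|u|\le{\rm diam}(\cT)\le1/\eta$. Lemma \ref{lem:transfer} provides summits $z_i''$ with $\big||z_i''|-|z_i|-u\big|\le\eta$, all within $2\eta^{0.14}$ of $x'$.

For independent trees, the event of Lemma \ref{lem:match} now occurs. For a single tree it occurs if $d(x,x')>\eta^{1/8}$, because then every $z_i$ is more than $q/2$ from every $z_j''$. As $K$ is arbitrary, both assertions follow.
\end{proof}

\subsection{The small-ball constant}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $Y(x)=-\log F_\cT(x^{-1/4})$ and $\phi(x)=\bE[Y(x)]$. Both are positive and non-decreasing, so $\kappa>0$. By scaling, $e^{-Y(x)}$ is the probability that $\|W\|\le1$ on $\cT$ rescaled to mass $x$.

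The white noises on the pieces in Proposition \ref{prop:CRT}(iii) are independent. Keeping only the constraints on segments inside a single piece, we get
\[ Y(x)\ge\sum_{i=1}^{2n-1}Y_i\Big(x\gamma_i\Big/\sum\nolimits_j\gamma_j\Big), \]
with independent copies $Y_i$ of $Y$ and $\gamma_i$ of $\gamma$. Fix $y>0$ and take $n=\lfloor(1-\eps)x/y\rfloor$. W.o.p.\ as $x\to\infty$ we have $\sum_j\gamma_j\le x/y$, and then $Y(x)\ge\sum_iY_i(y\gamma_i)$. Averages of non-negative i.i.d.\ variables have exponentially small lower tails. Optimizing over $y$, we obtain for every $\kappa'<\kappa$ that
\begin{equation}\label{eq:Ylow}
 Y(x)\ge\kappa'x\quad\text{w.o.p.}
\end{equation}

By \cite[Proposition 5.2]{DLG}, almost surely $\cT$ can be covered by $O(r^{-2})$ balls of radius $r$. This means $O(a^{-4})$ balls of radius $a$ for the canonical metric $\sqrt d$ of $Z$. For a centered Gaussian process with such covering numbers, Talagrand's small-ball bound \cite[Chapter 7]{L} gives $-\log\bP(\sup|Z_x-Z_y|\le a)=O(a^{-4})$. Since $\|W\|\le2\sup|Z_x-Z_y|$, we have $Y(x)=O(x)$ almost surely. So \eqref{eq:Ylow} forces $\kappa<\infty$.

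(i) By \eqref{eq:Ylow}, $\liminf\phi(x)/x\ge\kappa$. Hence the non-negative variables $\phi(y\gamma)/y$ have lower limit at least $\kappa\gamma$ as $y\to\infty$. By \eqref{eq:kappa}, their means are at most $\kappa/2=\bE[\kappa\gamma]$. They therefore converge to $\kappa\gamma$ in $L^1$. As $\phi$ is monotone, this implies $\phi(x)/x\to\kappa$. Convergence of the means and \eqref{eq:Ylow} give $Y(x)/x\to\kappa$ in $L^1$.

(ii) Let $M=\lceil a^{-17}\rceil$ and $x_i=p(i/M)$, $1\le i\le M$. Condition on a tree $\cT$ for which $d(p(s),p(t))\le a^{-0.1}|s-t|^{0.49}$ for all $s,t$, as holds w.o.p. Rounding $s$ and $t$ to the grid changes $W(p(s),p(t))$ by a Gaussian field with variances at most $2a^8$. By Dudley's bound and Gaussian concentration \cite{L},
\[ \|W\|\le\max_{i,j}|W(x_i,x_j)|+a^{5/4} \]
outside an event of probability $o(\exp(-a^{-5}))$.

Take partners $y_i\in T$ of the $x_i$ under a correspondence of distortion at most $3a^{50}$. By \eqref{eq:cov}, the covariance matrices $A$ of $(W(x_i,x_j))$ and $A'$ of $(W(y_i,y_j))$ satisfy $\|A-A'\|_{\rm op}\le6a^{50}M^2=O(a^{16})$. For positive semidefinite matrices, $\|A^{1/2}-A'^{1/2}\|_{\rm op}\le\|A-A'\|_{\rm op}^{1/2}$. Applying the two square roots to the same standard Gaussian vector therefore gives a coupling in which each coordinate differs by a Gaussian variable of variance $O(a^{16})$. Thus, for small $a$,
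\[ F_T(a)\le F_\cT(a+2a^{5/4})+\exp(-a^{-5}), \]
and \eqref{eq:Ylow} completes the proof.
\end{proof}

\section{Proof of the Gaussian approximation of increments}\label{sec:incr}

\subsection{The natural correspondence is asymptotically optimal}

Consider a transition from $\cT$ to $\cT'$, conditioned to retain a shape $\sigma$ with $n$ leaves. Regard the vertices of $\sigma$ as points of both trees, and set
\[ \Delta(v,w)=d'(v,w)-d(v,w),\qquad\Delta^*=\max_{v,w}|\Delta(v,w)|. \]
In Proposition \ref{prop:CRT}(ii), the edge lengths are $E_e/\sqrt n$ times a common factor that is w.o.p.\ $1+O(n^{-1/2+\eps})$. By Bernstein's inequality given $\sigma$, w.o.p.\ every path with $j$ edges has length $j/\sqrt n+O(n^\eps\sqrt{j/n})$ in both trees. Hence w.o.p., for all vertices $v,v',w$,
\begin{equation}\label{eq:osc}
 |\Delta(v,w)-\Delta(v',w)|\le n^{-1/4+\eps}\big(d(v,v')+n^{-1/2}\big)^{1/2}.
\end{equation}
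Indeed, $\Delta$ is additive along paths, so the left side is at most the sum of $|\Delta|$ over two subpaths of $[v,v']$. In particular, $\Delta^*\le n^{-1/4+\eps}$ w.o.p.

\begin{proposition}\label{prop:formula}
W.o.p.\ as $n\to\infty$, we have $\big|\sd(\cT,\cT')-\frac12\Delta^*\big|\le n^{-0.26}$.
\end{proposition}

\begin{proof}
\emph{Upper bound on $\dGHP$.} By Proposition \ref{prop:CRT}(ii), we may code the two trees by excursions that induce the same planar order on $\sigma$. The $i$th leaf is then $p(U_i)$ in $\cT$ and $p'(U_i')$ in $\cT'$, and \eqref{eq:holder} and \eqref{eq:order} apply to each tree. Let $\cC$ pair $x$ with $x'$ if, for some $0\le i\le n$, they lie within $n^{-0.3}$ of $p(U_i)$ and $p'(U_i')$ respectively. This is a closed correspondence that pairs the roots, and ${\rm dis}(\cC)\le\Delta^*+4n^{-0.3}$.

Cut the two copies of $[0,1]$ at the times $U_i$, respectively $U_i'$, whose index is a multiple of $\lceil n^{2/3}\rceil$. By \eqref{eq:order}, corresponding pieces differ in length by $O(n^{-2/3+\eps})$. Couple Lebesgue measure on them, as far as possible, by the translation that matches their left ends. Couple the remaining mass, which totals $O(n^{-1/3+\eps})$, arbitrarily. If $s\in[U_i,U_{i+1}]$ is translated to $s'$, then $|s'-U_i'|=O(n^{-2/3+\eps})$ by \eqref{eq:order}, so $(p(s),p'(s'))\in\cC$ by \eqref{eq:holder}. Now \eqref{eq:GHP} gives $\dGHP\le\frac12\Delta^*+2n^{-0.3}$.

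\emph{Lower bound on $\dGH$.} Take a nearly optimal correspondence, and move each point to a nearest leaf of $\sigma$. This gives a correspondence $\cC_0$ of the leaf set with itself whose distortion, from $d$ to $d'$, is at most $g=2\dGH+n^{-0.4}$. By the upper bound, $g=O(n^{-1/4+\eps})$. Measured with $d$ on both sides, $\cC_0$ has distortion at most $g+\Delta^*$. Thickening it by $n^{-0.4}$ yields a correspondence of $\cT$ with itself of distortion at most $n^{-0.24}$. By Theorem \ref{thm:rigid}(i), w.o.p.
\begin{equation}\label{eq:near}
 d(v,v')\le n^{-0.03}\qquad\text{for all }(v,v')\in\cC_0.
\end{equation}

Let $|\Delta(v_1,v_2)|=\Delta^*$ and $q=2n^{-0.03}$. By Lemma \ref{lem:hills} and \eqref{eq:holder}, there are $q$-summits with disjoint caps $B_1,B_2$ such that $B_i$ lies within $n^{-0.029}$ of $v_i$. Let $b_i$ be their bases. On $B_1\times B_2$ we have
\[ d(x,y)=d(x,b_1)+d(b_1,b_2)+d(b_2,y), \]
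with maximum $d(b_1,b_2)+2q$. Let $\Lambda$ and $\Lambda'$ be the maxima of $d$ and of $d'$ over the pairs of leaves of $\sigma$ in $B_1\times B_2$.

A pair that attains either maximum has $d$-distance at least $d(b_1,b_2)+2q-O(n^{-1/4+\eps})$. So each of its leaves is more than $n^{-0.03}$ from the base of its cap. By \eqref{eq:near}, the partners of these leaves, in either direction, lie in the same caps. Hence $|\Lambda'-\Lambda|\le g$.

On the other hand, $\Lambda'-\Lambda$ lies between the smallest and largest values of $\Delta$ on these pairs of leaves. By \eqref{eq:osc}, all such values equal $\Delta(v_1,v_2)+O(n^{-0.264})$. Thus $\Delta^*\le2\dGH+O(n^{-0.264})$.
\end{proof}

\subsection{Coupling with white noise}

For $k\le i\le j\le2n$ and an edge $e$ of $\cR_k$, of length $L_e$, let $J_e(i,j)$ count the branch points of $\cR_j$ inside $e$ that are not branch points of $\cR_i$.

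\begin{lemma}\label{lem:count}
There are variables $Y_e$ which, given $\cR_i$, are independent and Poisson with means $L_e(\sqrt j-\sqrt i)$, such that w.o.p.\ $J_e(i,j)=Y_e+O(n^\eps)$ for all $e$. In particular, w.o.p.
\[ J_e(i,j)=L_e(\sqrt j-\sqrt i)+O\big(n^\eps(1+\sqrt j-\sqrt i)^{1/2}\big). \]
\end{lemma}

\begin{proof}
Mark $\Gamma_l$ by $e$ if branch $l+1$ is attached inside $e$. This has conditional probability $L_e/(2\sqrt{\Gamma_l})$. By the marking theorem, the number of marks $e$ in $(\Gamma_i,x]$ is $\Pi_e(L_e(\sqrt x-\sqrt{\Gamma_i}))$, where the $\Pi_e$ are independent unit-rate Poisson processes, independent of $\cR_i$. At $x=\Gamma_j$ this differs from $J_e(i,j)$ by at most one. Put $Y_e=\Pi_e(L_e(\sqrt j-\sqrt i))$. W.o.p.\ $L_e$, $|\sqrt{\Gamma_i}-\sqrt i|$ and $|\sqrt{\Gamma_j}-\sqrt j|$ are at most $n^\eps$, so both claims follow from Poisson tail bounds.
\end{proof}

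\begin{proof}[Proof of Theorem \ref{thm:incr}]
Let $m$ and $n$ be the numbers of leaves retained in the last two transitions. We condition on values that satisfy \eqref{eq:N}, so that $m\asymp n^{1-\delta}$. Then $\cT$ is a BCRT with $m+n$ independent samples. There are $m$ \emph{old} ones, which span $\cR_m$, and $n$ \emph{new} ones, which span the shape $\sigma$. The tree $\cR_m$ is $\cG$-measurable, and what follows depends on $\cG$ only through it. Put $k=\lceil h^{-\delta/8}\rceil$. All estimates below hold w.o.p.

\emph{Reduction to $\cR_k$.} For $x\in\cT$, let $\hat x$ be the highest vertex of $\sigma$ on $[\rho,x]$. The map $x\mapsto\hat x$ commutes with $\wedge$, and $d(x,\hat x)\le n^{-1/2+\eps}$. For an edge $e$ of $\cR_k$ with lower end $x$ and upper end $y$, set $\Delta_e=\Delta(\hat x,\hat y)$. The leaves of $\cR_k$ are $k^{-1/2+\eps}$-dense, so \eqref{eq:osc} gives
\begin{equation}\label{eq:reduce}
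 \Delta^*=\max_{x,y}\Big|\sum_{e\subset[x,y]}\Delta_e\Big|+O(n^{-1/4-\delta/32+\eps}),
\end{equation}
where $x,y$ range over the vertices of $\cR_k$.

\emph{Counting vertices.} Let $K_e$ be the number of vertices of $\sigma$ in $e$, its lower end excluded. Up to an error of two, $K_e$ counts the subtrees branching off $e$ that contain a new leaf. Let $\widetilde J_e$ be defined like $J_e$, but with the samples in another order: the first $k$ old ones, then the new ones, then the remaining old ones. Discarding the subtrees whose samples are all old, we get
\[ K_e=J_e(k,m)+J_e(m,m+n)-\widetilde J_e(k+n,m+n)+O(1). \]
By exchangeability, Lemma \ref{lem:count} applies to all three terms. We use its first claim for the middle term and its second for the others. Since $\sqrt k\le m^{1/4}$, this gives
\begin{equation}\label{eq:K}
 K_e=L_e\sqrt n+(Y_e-y_e)+O(m^{1/4}n^\eps),\qquad y_e=L_e(\sqrt{m+n}-\sqrt m),
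\end{equation}
where, given $\cG$, the $Y_e$ are independent and Poisson with means $y_e$.

Let $H_e$ be the sum of the exponential variables that step (b) assigns to the $K_e$ edges of $\sigma$ ending at these vertices. Given $\cG$, $\cT$ and its samples, the $H_e$ are independent, with laws ${\rm Gamma}(K_e,1)$. These edges have total length $L_e+O(n^{-1/2+\eps})$ in $\cT$ and $H_e/\sqrt n+O(n^{-1/2+\eps})$ in $\cT'$. Therefore
\[ \sqrt n\,\Delta_e=(H_e-K_e)+(Y_e-y_e)+O(m^{1/4}n^\eps). \]

\emph{Gaussian coupling.} By \cite{KMT}, a ${\rm Poisson}(\lambda)$ or ${\rm Gamma}(\lambda,1)$ variable $Y$ can be coupled with a standard Gaussian $G$ so that $|Y-\lambda-\sqrt\lambda G|$ exceeds $C\log(2+\lambda)+x$ with probability at most $Ce^{-x/C}$. Apply this, with independent auxiliary randomness, first to each $Y_e$ and then conditionally to each $H_e$. We obtain variables $G_e,G_e'$ that are i.i.d.\ standard Gaussian given $\cG$. Both $y_e$ and $K_e$ equal $L_e\sqrt n+O(m^{1/2}n^\eps)$, the latter by \eqref{eq:K} and $m\ge\sqrt n$. Using $|\sqrt u-\sqrt v|\le\sqrt{|u-v|}$, we conclude that
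\[ \Delta_e=n^{-1/4}\sqrt{L_e}\,(G_e+G_e')+O(n^{-1/4-\delta/4+\eps}). \]
Define
\[ \widehat X=\max_{x,y}\Big|\sum_{e\subset[x,y]}\sqrt{L_e/2}\,(G_e+G_e')\Big|. \]
There are fewer than $2k$ edges. So \eqref{eq:reduce}, Proposition \ref{prop:formula} and \eqref{eq:N} give
\begin{equation}\label{eq:strong}
 |X-\widehat X|\le h^{\delta/60}.
\end{equation}

(i) Given $\cG$, the variable $\widehat X$ is distributed as the maximum of $|W|$ over pairs of vertices of $\cR_k$. Let $\widehat F$ be its conditional distribution function. For an auxiliary white noise on $\cT$, that maximum is w.o.p.\ within $k^{-1/4+\eps}\le h^{\delta/60}$ of $\|W\|$, by \eqref{eq:order} and the H\"older continuity of $W$. Hence w.o.p., for all $a$,
\[ F_\cT(a)\le\widehat F(a)\le F_\cT(a+h^{\delta/60})+h^2/2. \]
Also, w.o.p.\ \eqref{eq:strong} fails with conditional probability at most $h^2/2$ given $\cG$. This proves (i) with any $c<\delta/60$.

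(ii) The tree $\cR_m$, with the uniform measure on its leaves, approximates $\cT$ in $\dGHP$. So $\psi(\cT)-\bE[\psi(\cT)\mid\cG]\to0$ in $L^1$ for bounded Lipschitz $\psi$, and the joint convergence follows from (i). The variable $\widehat X$ is stochastically smaller than $\|W\|$. Where \eqref{eq:strong} fails, we use $\sd(\cT,\cT')\le{\rm diam}(\cT)+{\rm diam}(\cT')$ and the Cauchy--Schwarz inequality. This bounds the moments.
\end{proof}

\section{Proofs of the path properties}\label{sec:paths}

By Theorem \ref{thm:incr}(ii) and Kolmogorov's criterion, $(\cT_t)$ has a modification that is locally H\"older for $\dGHP$, of every order below $1/4$. We work with this modification and fix $b>0$.

\subsection{Injectivity}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix $s_0>0$, let $\eta=2^{-j}$, and consider the times in $\eta^5\mathbb Z\cap[0,b]$. Almost surely, for large $j$, each $\cT_t$ with $t\le b$ is within $\eta/10$ of the tree at the nearest grid time. By the Borel--Cantelli lemma, the conclusion of Theorem \ref{thm:rigid}(i) eventually holds at all grid times. By the density bound in Proposition \ref{prop:kernel}, that of Theorem \ref{thm:rigid}(ii) eventually holds for all pairs of grid times at least $s_0/2$ apart.

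The second property gives $\dGH(\cT_s,\cT_t)\ge\eta/2-\eta/5>0$ whenever $s,t\le b$ and $|t-s|\ge s_0$. Next, let $\varphi$ be an isometry of $\cT_t$. Transport its graph to the nearest grid time by a correspondence of distortion at most $\eta/4$. The result has distortion at most $\eta/2$, so $d(x,\varphi(x))\le\eta^{1/8}+\eta$ for all $x$. Let $j\to\infty$.
\end{proof}

\subsection{The inverse modulus and its consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)--(v)]
Fix $\alpha\ge0.9$ and let $a_h=\alpha(\kappa/\log(1/h))^{1/4}$, so that $\exp(-\kappa a_h^{-4})=h^{\alpha^{-4}}$. Call a pair of times $(s,s+h)$ \emph{$\alpha$-slow} if $\sd(\cT_s,\cT_{s+h})\le\alpha\omega(h)$. In the notation of Theorem \ref{thm:incr}, this is the event $\{X\le a_h\}$. By H\"older continuity, moving the two times by $O(h^{1+\eps})$ changes the distance by $o(\omega(h))$, uniformly in $s\le b$.

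\emph{Slow pairs are rare.} Apply Theorem \ref{thm:small}(ii) with $a=1/j$ at the times in $a^{250}\mathbb Z\cap[0,b]$. Use the Borel--Cantelli lemma, H\"older continuity, and monotonicity in $a$. Almost surely, for every $\kappa'<\kappa$ and all small $a$,
\[ \sup_{t\le b}F_{\cT_t}(a)\le\exp(-\kappa'a^{-4}). \]
Fix $\theta<\alpha^{-4}<2$, and take $c=c(1/4)$ from Theorem \ref{thm:incr}. Almost surely, the events $A_{s,h}=\{F_{\cT_s}(a_h+h^c)\le h^\theta\}$ then hold for all $s\le b$ and all small $h$. By stationarity and Theorem \ref{thm:incr}(i),
\begin{align*}
 \bP\big((s,s+h)\text{ is $\alpha$-slow},\,A_{s,h}\big)
 &\le\bP\big(X\le a_h,\ \bP(X\le a_h\mid\cG)\le h^\theta+h^2\big)+O(h^2)\\
 &=O(h^\theta).
\end{align*}
On the grid of mesh $2^{-j(1+\eps)}$ in $[0,b]$, there are $O(2^{j(1+2\eps)})$ pairs with lag $h\in[2^{-j-2},2^{1-j}]$. The expected number of them that are $\alpha$-slow and satisfy $A_{s,h}$ is $O(2^{j(1+2\eps-\theta)})$. For $\alpha'<\alpha$ and large $j$, every $\alpha'$-slow pair in $[0,b]$ with lag in $(2^{-j-1},2^{-j}]$ rounds to such a grid pair.

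If $\alpha<1$, we can take $\theta>1+2\eps$, and eventually there are no such pairs. So the limit in (iii), which exists by monotonicity, is at least $1$. If $\alpha>1$, every time $t<b$ at which the lower limit in (iv) is less than $\alpha$ lies within $2^{-j}$ of one of these pairs, for infinitely many $j$. These times therefore form a set of dimension at most $1+2\eps-\theta$. This yields the upper bound in (iv).

\emph{Slow pairs occur.} Let $\alpha>1$ and $0<\beta<1-\alpha^{-4}$. Choose $\theta>\alpha^{-4}$ and $\delta\in(0,\frac12)$ with $\beta+\theta+\delta<1$. Observe the process along steps of alternating durations $h^{1-\delta}$ and $h$, realized as in Proposition \ref{prop:kernel}. Let $\cG_i$ be the $\sigma$-algebra of Theorem \ref{thm:incr} for the $i$th short step. Whether this step is $\alpha$-slow is determined by $\cG_{i+1}$. Call it \emph{good} if its conditional probability of being $\alpha$-slow, given $\cG_i$, is at least $h^\theta$. By Theorems \ref{thm:small}(i) and \ref{thm:incr}(i), each step is good with probability $1-o(1)$, uniformly in $i$.

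For fixed $u\ge0$, the interval $[u,u+h^\beta]$ contains $L\asymp h^{\beta+\delta-1}$ short steps. By Markov's inequality, at least half are good with probability $1-o(1)$. By successive conditioning, the probability that at least half are good and none is $\alpha$-slow is at most $(1-h^\theta)^{L/2}=o(1)$.

Now let $h=2^{-j}$, $j\ge1$, and let $s$ range over the starting times of the $\alpha$-slow short steps. By Fatou's lemma and Fubini's theorem, almost surely the intervals $[s-h^\beta,s+h^\beta]$ cover almost every $u\ge0$ for infinitely many $j$. In particular, every interval contains $\alpha$-slow pairs with arbitrarily small lag. Letting $\alpha\downarrow1$ completes the proof of (iii).

We next use the mass transference principle \cite{BV}. If intervals with radii $r_i\to0$ cover almost every point of $[0,1]$ infinitely often, then for $\tau\ge1$ the concentric intervals with radii $r_i^\tau$ cover a set of dimension at least $1/\tau$ infinitely often. So the times that lie in infinitely many intervals $[s-h^{1+\eps},s+h^{1+\eps}]$ have dimension at least $\beta/(1+\eps)$. At each of them, the lower limit in (iv) is at most $\alpha$. This proves (iv) for rational $\alpha$, and then for all $\alpha$ by monotonicity.

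Finally, (iii) and H\"older continuity give
\[ |t-s|^{1/4+\eps}\le\sd(\cT_s,\cT_t)\le|t-s|^{1/4-\eps} \]
for all sufficiently close $s,t\le b$. Splitting $E$ into countably many sets of small diameter yields (v).
\end{proof}

\subsection{Quartic variation}

\begin{proof}[Proof of Theorem \ref{thm:main}(vi)]
Put $\xi_j=h^{-1}\sd(\cT_{jh},\cT_{(j+1)h})^4-V(\cT_{jh})$ and $u_h(\cT_0)=\bE[\xi_0\mid\cT_0]$. By Theorem \ref{thm:incr}(ii), the $\xi_j$ are bounded in $L^2$, and $u_h\to0$ weakly in $L^2$ of the BCRT law. For $s>0$, the transition operator $P_s$ has a bounded density and is therefore compact. Hence $\|P_su_h\|_2\to0$.

If $(j-i-1)h\ge s$, the Markov property gives $|\bE[\xi_i\xi_j]|\le C\|P_su_h\|_2$. The pairs nearer the diagonal contribute $O(s+h)$ to the second moment of $h\sum_{j<b/h}\xi_j$. Letting $h\downarrow0$ and then $s\downarrow0$ shows that this sum tends to zero in $L^2$.

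Approximating $V$ in $L^2$ by bounded continuous functions shows that $t\mapsto V(\cT_t)$ is $L^2$-continuous. Its Riemann sums thus converge to its integral.
\end{proof}

\section{Uniform convergence of the projective system}\label{sec:uniform}

\begin{lemma}\label{lem:blocks}
Almost surely, for all large $k$ and all $t\le b$, every block of $\overline\cT{}^t_k$ has mass at most $k^{-1+\eps}$.
\end{lemma}

\begin{proof}
The process $\overline\cT_k$ is obtained from a resampling $k$-tree evolution by dividing by the total mass and using the integral of the reciprocal mass as a clock \cite[Definition 20]{FPRW18}. Cut the resampling evolution into stretches at its degeneration times, and rescale each stretch to unit initial mass. By \cite[Lemma 30 and Proposition 31(v)]{FPRW18}, each is then distributed as the killed evolution started from a Brownian reduced $k$-tree.

Let $D$ be the lifetime of this killed evolution, and let $\gamma_k$ be an independent Gamma variable with shape $k-\frac12$ and rate $k$. By \cite[proof of Proposition 29]{FPRW18},
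\[ \bP(\gamma_kD>y)=(1+2ky)^{-k}. \]
As $\gamma_k\to1$ in probability, it follows that $\bP(D>2/k)=O(3^{-k})$ and $\bP(D\le k^{-5})=O(k^{-3})$.

During a stretch, the blocks are grouped into $k-1$ compounds. The masses of these compounds are squared Bessel processes of dimensions $1$, $0$ or $-1$, and the total mass is one of dimension $-1$ \cite[Propositions 11 and 27]{FPRW18}. Each compound starts from a sum of at most three coordinates of a ${\rm Dirichlet}(\frac12,\dots,\frac12)$ vector of length $2k-1$, so w.o.p.\ from at most $k^{-1+\eps/2}$. By comparison with squared Brownian motion, w.o.p.\ all compounds stay below $k^{-1+\eps}/2$ up to time $D\wedge(2/k)$. The total mass stays in $[\frac12,2]$ w.o.p.

These bounds hold w.o.p.\ on all of the first $k^6$ stretches, and they give the claimed bound on normalized blocks there. By Markov's inequality, with probability $1-O(k^{-3})$ at least half of these stretches have $D>k^{-5}$. Together they then last at least $k/4$ on the new clock. Apply the Borel--Cantelli lemma.
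\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We keep writing $(\cT_t)$ for the continuous modification. By \eqref{eq:holder}, w.o.p.\ as $r\downarrow0$ all balls of radius $r$ in a BCRT have mass at least $r^{2+\eps}$. Apply this with $r=2^{-j}$ at the times in $r^{20}\mathbb Z\cap[0,b]$. Eventually, every $\cT_t$ with $t\le b$ is within $r^4$ of one of these trees in $\dGHP$. So almost surely, after adjusting $\eps$, the mass bound holds for all small $r$ and all $t\le b$.

Almost surely, for every rational $t$, the tree $S_k(\overline\cT{}^t_k)$ is a subtree of $\cT_t$ carrying the projection of its measure, and the block masses are the masses of the components of the complement \cite[Section 1]{FPRW18}. If a point is more than $r$ from this subtree, the ball of radius $r$ around it lies in one component. For $r=k^{-1/2+\eps}$ and large $k$, this contradicts Lemma \ref{lem:blocks}. The projection thus moves no point by more than $r$, and
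\[ \dGHP\big(S_k(\overline\cT{}^t_k),\cT_t\big)\le k^{-1/2+\eps} \]
for all large $k$ and all rational $t\le b$.

The $k$-tree evolutions are right-continuous \cite[Theorem 21]{FPRW18}. The map $S_k$ is continuous, because convergence of $k$-trees entails convergence of the block masses in $\ell^1$ and of the diversities that give their positions and the edge lengths. So the bound extends to all $t<b$. As $b$ is arbitrary, the limit \eqref{eq:limit} exists at all times and equals the continuous modification.

For the lower bound, let $q=k^{-1/2-\eps}$. By Lemma \ref{lem:hills}, almost surely for large $k$ the tree $\cT_0$ has more than $k+1$ $q$-summits with disjoint caps. Suppose it had a correspondence with $S_k(\overline\cT{}^0_k)$ of distortion at most $q/20$. Lemma \ref{lem:transfer} would apply to all but at most one of these summits and produce more than $k$ distinct summits of $S_k(\overline\cT{}^0_k)$. Summits are leaves, and that tree has at most $k$ leaves. Hence $\dGH(S_k(\overline\cT{}^0_k),\cT_0)\ge q/40$.
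\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:kernel}}\label{app}

We work with unlabeled shapes and compose kernels from left to right. Let $\mathsf D_n$ delete a uniform leaf from a shape with $n$ leaves, and let $\mathsf U_n$ graft a leaf onto a uniform one of its $2n-1$ edges. The chain has generator $\mathsf L_n=\lambda_n(\mathsf D_n\mathsf U_{n-1}-I)$, and we put $\mathsf L_1=0$. We claim that
\[ \mathsf L_n=\lambda_{n+1}(\mathsf U_n\mathsf D_{n+1}-I). \]
On the right, each choice of an edge and of a leaf to delete has rate one, since $\lambda_{n+1}=(n+1)(2n-1)$. The shape is restored if the new leaf is deleted, or if the edge is one of the three at the parent of the deleted leaf. So both sides move each leaf at rate one to each edge that is not incident to its parent.

It follows that $\mathsf L_{n+1}\mathsf D_{n+1}=\mathsf D_{n+1}\mathsf L_n$. For fixed $n$, the kernels $\mathsf Q_m=\mathsf D_n\cdots\mathsf D_{m+1}\mathsf U_m\cdots\mathsf U_{n-1}$ therefore satisfy $\mathsf Q_n=I$, $\mathsf L_n\mathsf Q_1=0$ and $\mathsf L_n\mathsf Q_m=\lambda_m(\mathsf Q_{m-1}-\mathsf Q_m)$ for $m\ge2$. By the forward equations of the death process,
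\[ e^{h\mathsf L_n}=\sum_{m=1}^n\bP(N_h=m\mid N_0=n)\,\mathsf Q_m. \]

Let $\pi_n$ be the law of the unlabeled shape of $\cR_n$. For a shape $\sigma$ with $m$ leaves, let $\varphi_\sigma(x)$ be the probability that $m$ distinct uniform leaves of $x$ span $\sigma$. By Bayes' rule, $\mathsf Q_m(x,\cdot)$ has density
\[ q_m(x,y)=\sum_\sigma\varphi_\sigma(x)\varphi_\sigma(y)/\pi_m(\sigma) \]
with respect to $\pi_n$. Planar shapes are uniform and number fewer than $4^m$, so $\pi_m(\sigma)\ge4^{-m}$ and $q_m\le4^m$.

Each finite-dimensional distribution of the stationary chain is thus a mixture of laws with densities $\prod_jq_{m_j}(x_{j-1},x_j)$ with respect to independent shapes $x_j\sim\pi_n$. Realize the $x_j$ as the shapes of $n$ samples in independent BCRTs. After rescaling, they converge almost surely to these BCRTs in $\dGHP$ \cite[Theorem 5]{CH}. By the strong law for $U$-statistics, $\varphi_\sigma(x_j)$ converges to the corresponding sampling probability in the BCRT. The mixing weights converge in total variation.

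By the scaling limit theorem quoted in Section \ref{sec:prelim}, the Aldous diffusion is therefore Markovian, with transition density $\bE[q_{N_h}(\cdot,\cdot)]$ relative to the BCRT law. Finally, $\varphi_\sigma/\pi_m(\sigma)$ is the density of a BCRT conditioned on $\cR_m$ having shape $\sigma$. By Proposition \ref{prop:CRT}, steps (b) and (c) sample from this conditional law.\qed

\end{document}
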